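\documentclass[runningheads]{llncs}

\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{enumitem}

\newcommand{\Oh}{\mathcal{O}}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\src}{src}

\title{Longest unbordered factors in linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
A string is \emph{unbordered} if none of its nonempty proper prefixes is also its suffix. The length of the longest unbordered factor is a classical companion of the period of a string. The period can be found in linear time, but the fastest known algorithm for the longest unbordered factor takes $\Oh(n\log n)$ time, and it has been asked whether this can be improved. We show that $\Oh(n)$ time suffices, deterministically, for any string of length $n$ over an integer alphabet. In the same time we find the longest unbordered factor starting at every position. We treat the problem as predecessor search in a family of nested sets attached to the suffix tree, and use the structure of borders to answer the searches in constant amortised time. This resembles the approach by which Gawrychowski, Lewenstein and Nicholson obtained constant-time weighted ancestor queries in suffix trees.
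\end{abstract}

\section{Introduction}

A \emph{border} of a string is a nonempty proper prefix that is also a suffix, and a string without a border is \emph{unbordered}. In the \emph{longest unbordered factor problem} we are given a string $T[1..n]$ and must find its longest unbordered substring. The length $\mu$ of this substring never exceeds the smallest period of $T$. Ehrenfeucht and Silberger~\cite{ES79} asked how long $T$ must be, in terms of $\mu$, to force equality. After work by Duval~\cite{Duval82} and Harju and Nowotka~\cite{HN07}, among others, Holub and Nowotka~\cite{HN12} proved that $n\geq\frac{7}{3}\mu$ is enough.

The period is computed in linear time by the textbook border array algorithm. Running that algorithm on every suffix gives $\mu$ in $\Oh(n^2)$ time. Loptev {\it et al.}~\cite{LKS15} improved the average-case time. Gawrychowski {\it et al.}~\cite{GKSS15} gave the first subquadratic worst-case bound, $\Oh(n^{1.5})$, and Cording {\it et al.}~\cite{CGKK21} obtained linear expected time on random strings.

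The best worst-case result that we know of is due to Kociumaka, Kundu, Mohamed and Pissis~\cite{KKMP18}. They compute the longest unbordered prefix of every suffix of $T$ in $\Oh(n\log n)$ time with high probability, or in $\Oh(n\log n\log^2\log n)$ time deterministically. The difference between these bounds disappears with a later deterministic structure for internal queries~\cite{KRRW24}. The factor $\log n$, however, comes from the number of queries that their algorithm makes. They left open whether the longest unbordered factor can be found in $o(n\log n)$ time. More recently the problem has been studied for run-length encoded strings~\cite{SM25}.

{\bf Contribution} We answer the question with an optimal algorithm. The model is the word-RAM with words of $\Omega(\log n)$ bits, and letters are integers bounded by a polynomial in $n$.

\begin{theorem}\label{thm:main}
Given $T[1..n]$, the length of the longest unbordered prefix of $T[q..n]$ can be computed for all $q=1,\ldots,n$ in $\Oh(n)$ total time and space, deterministically.
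\end{theorem}

Section~\ref{sec:overview} outlines the proof. The result has the following consequences.

\begin{description}[leftmargin=0pt]
\item {\bf Longest Unbordered Factor} Taking the maximum over $q$ gives $\mu$ and a factor of that length. In particular, we can decide in linear time whether $\mu$ equals the period of $T$. Reversing $T$ gives the longest unbordered suffix of every prefix.

\item {\bf Factorisation into Prefixes} After $\Oh(n)$ time preprocessing, given the endpoints of any substring $u$ of $T$, we can find in $\Oh(1)$ time the longest suffix of $T$ that is a concatenation of prefixes of $u$. See Corollary~\ref{cor:factorisation}.
\end{description}

Several ideas are borrowed. Gawrychowski, Lewenstein and Nicholson~\cite{GLN14} avoid the cost of predecessor search in suffix trees by observing that the sets to be searched are nested, and that self-overlapping substrings constrain them further. They then keep, at each length scale, only the part of the text that branches at that scale, so that the scales add up to linear space. We loosely adapt this last idea, and also use their weighted ancestor queries as a subroutine. Our sets are nested along tree edges rather than suffix links and are too large to write down, so the search itself is different.

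Factorising a string into unbordered prefixes goes back to Duval~\cite{Duval82}. The notion of a \emph{hook}, and the fact that hooks determine the longest unbordered prefixes, are due to Kociumaka {\it et al.}~\cite{KKMP18}; Lemmas~\ref{lem:step}, \ref{lem:answer} and~\ref{lem:hooks-to-table} recast that connection. The Lempel--Ziv factorisation has been used to obtain linear-time algorithms for squares~\cite{Crochemore86}, runs~\cite{KK99} and seeds~\cite{KKRRW20}. Storing information for geometrically growing blocks next to phrase boundaries is in the spirit of block graphs~\cite{GGHP11}.

\section{Preliminaries}

By radix sorting we may assume that the letters of $T$ belong to $[1,n]$. A \emph{fragment} is a substring $T[q..j]$ together with its position. Occurrences are identified by their starting positions. A fragment is \emph{new} if it has no earlier occurrence in $T$. For a nonempty string $u$, we write $u^-$ for $u$ without its last letter.

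We use two published results. The suffix tree of a string of length $N$ over $[1,N]$ can be built in $\Oh(N)$ time~\cite{Farach97}. It can be augmented so that the locus of any fragment, given by its endpoints, is found in $\Oh(1)$ time~\cite{GLN14}, and such a structure can be built in $\Oh(N)$ time~\cite{BKPR21}. We apply these results to $T$, and also to its fragments in the following form.

\begin{lemma}\label{lem:tree}
Given a fragment $S$ of $T$ and $k$ fragments lying inside $S$, we can build in $\Oh(|S|+k)$ time the compacted trie of the suffixes of $S$ in which all suffixes and all the given fragments are explicit nodes. Every node stores the first and the last occurrence of its string in $S$.
\end{lemma}

\begin{proof}
Rename the letters of $S$ to $[1,|S|]$ in order of first appearance, using one global array of length $n$ whose touched cells are cleared afterwards. Build the suffix tree and find the loci of the suffixes and of the given fragments. Bucket sort the loci by string depth, subdivide the edges in this order, and discard the end markers. A bottom-up pass finds the first and last occurrences.
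\qed
\end{proof}

We call this trie the \emph{tree of $S$}, and identify its nodes with their strings. A string \emph{lies on} an edge $(w,w')$ if it is a prefix of $w'$ longer than $w$. It then has the same occurrences in $S$ as $w'$.

For a position $q$ of $S=T[a..y]$, let $\lambda(q)$ be the length of the longest prefix of $T[q..y]$ that has an occurrence starting in $[a,q-1]$. Let $\src(q)$ be the first such occurrence, with $\src(q)=0$ if $\lambda(q)=0$. All these values are found in $\Oh(|S|)$ time: if the first occurrence changes to $q$ along an edge $(w,w')$, then $w$ is the prefix in question.

The \emph{Lempel--Ziv factorisation} splits $T$ from left to right into \emph{phrases} $B_1,\ldots,B_z$. Each phrase is the longest prefix of the remaining text that has an earlier occurrence, possibly overlapping the phrase, or a single new letter if there is no such prefix. It is obtained in $\Oh(n)$ time from the values $\lambda$ for $S=T$. With $|B_0|=0$, we have:
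\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item a new fragment does not lie inside one phrase, unless that phrase is a single new letter;
\item a fragment that ends in $B_s$ and is longer than $|B_{s-1}|+|B_s|$ is new.
\end{enumerate}
For (F2), note that such a fragment contains $B_{s-1}$ together with the next letter, and this string has no earlier occurrence.

Finally, a string $u$ \emph{covers} a position $j$ if some nonempty prefix of $u$ is a suffix of $T[1..j]$.

\begin{lemma}\label{lem:cover}
The following properties hold.
\begin{enumerate}[label=(\alph*)]
\item If $T[q..j]$ is a prefix of $u$, then $u$ covers every position of $[q,j]$.
\item If $u$ covers $j$, then the shortest nonempty prefix of $u$ that is a suffix of $T[1..j]$ is unbordered.
\item If $T[q..j]$ is unbordered, then none of its proper prefixes covers $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), $T[q..j']$ is a prefix of $u$ for every $j'\in[q,j]$. In (b), a border would be a shorter prefix with the same property. In (c), the prefix ending at $j$ would be a border.
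\qed
\end{proof}

\section{\label{sec:overview}Intuition and overview}

To every string $u$ attach the set $U(u)$ of positions that $u$ does not cover. Extending $u$ can only remove positions, so these sets are nested along every path of the suffix tree. The longest unbordered prefix of $T[q..n]$ turns out to be the last prefix at which the maximum of $U$ drops. When the maximum drops, it is because an occurrence $T[q'..j]$ of the current string has swallowed it, and the new maximum is the predecessor of $q'$ in the current set. Thus the problem consists of $\Oh(n)$ predecessor searches in nested sets.

For example, let $T=\texttt{abaab}$. The maximum of $U$ is $5$ for the empty string. It drops to $4$ at \texttt{b}, to $1$ at \texttt{baa}, to $2$ at \texttt{aab}, and $U$ becomes empty at \texttt{ab}. These four strings are exactly the longest unbordered prefixes of the suffixes of $T$.

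Already the changes to the sets are too numerous to list. In Section~\ref{sec:tables} we therefore summarise an interval $R$ of positions by a \emph{table}, which records how the maximum of $U(u)\cap R$ depends on $u$. If only strings of length at most $|R|$ are considered, the table has size $\Oh(|R|)$. The tables of two halves of $R$ can be merged in linear time, which by itself gives another $\Oh(n\log n)$ time algorithm. Two further ideas remove the logarithm.

First, in Section~\ref{sec:merge} we merge the tables of \emph{any number} of consecutive parts in linear time, provided that fragments much longer than the parts they end in are new. The predecessor searches now run over the parts that are not yet fully covered. A van Emde Boas tree would spend $\Oh(\log\log n)$ time on each. But a search from $q$ is made with a string that itself occurs at $q$, and an unbordered string cannot overlap itself. Hence every change of the answer is accompanied by a change close to $q$, and a linked list is enough.

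Second, the table of $R$ depends only on the letters in and just before $R$. In Section~\ref{sec:reduction} we use a weighted ancestor query to move these letters to their first occurrence. There the Lempel--Ziv phrases provide a partition of the kind needed for merging. We precompute tables only for phrases and for a geometric sequence of their prefixes. The total length of these intervals, over all scales, is $\Oh(n)$.

\section{\label{sec:tables}Steps and tables}

Let $R=[x,y]$ be a nonempty interval of positions. Define $\gap_R(u)$ as the largest position of $R$ that $u$ does not cover, or $0$ if there is none. It equals $y$ for the empty string and never increases when $u$ is extended.

A \emph{step} of $R$ is a nonempty string $\beta$ with $\gap_R(\beta)<\gap_R(\beta^-)$. Its \emph{end} is $j=\gap_R(\beta^-)\in R$, its \emph{start} is $q=j-|\beta|+1$, and its \emph{value} is $\gap_R(\beta)$.

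\begin{lemma}\label{lem:step}
Let $\beta$ be a step of $R=[x,y]$ with start $q$ and end $j$. Then
\begin{enumerate}[label=(\alph*)]
\item $\beta=T[q..j]$, and this is the longest unbordered prefix of $T[q..y]$;
\item $q$ is the last occurrence of $\beta$ in $T[1..y]$;
\item the value of $\beta$ is $\gap_R(T[q..y])$.
\end{enumerate}
In particular, distinct steps of $R$ have distinct starts.
\end{lemma}

\begin{proof}
Position $j$ is covered by $\beta$ but not by $\beta^-$. So $\beta=T[q..j]$, and it is unbordered by Lemma~\ref{lem:cover}(b). Every $j'\in(j,y]$ is covered by $\beta^-$. This gives a border of $T[q..j']$, proving (a). By Lemma~\ref{lem:cover}(c) it also rules out an occurrence of $\beta$ ending at $j'$, proving (b). By (a) and Lemma~\ref{lem:cover}(b), every position covered by $T[q..y]$ is already covered by $\beta$, proving (c).
\qed
\end{proof}

\begin{lemma}\label{lem:answer}
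The longest unbordered prefix of $T[q..n]$ is the longest step of $[1,n]$ that is a prefix of $T[q..n]$.
\end{lemma}

\begin{proof}
Let $\beta=T[q..j]$ be the longest unbordered prefix. All steps are unbordered, so it suffices to show that $\beta$ is a step. It covers $[q,j]$. For $j'>j$, the shortest border of $T[q..j']$ is an unbordered prefix of $T[q..n]$, hence a prefix of $\beta$, so $\beta$ covers $j'$. Thus $\gap_{[1,n]}(\beta)<q$. On the other hand, $\beta^-$ does not cover $j$, so $\gap_{[1,n]}(\beta^-)\geq q$.
\qed
\end{proof}

The \emph{$\ell$-table} of $R$ lists the start, end and value of every step of length at most $\ell$. It is stored as an array indexed by the start, so its size is $\Oh(|R|+\ell)$. For $|u|\leq\ell$, the number $\gap_R(u)$ is the value of the longest listed step that is a prefix of $u$, or $y$ if there is none.

Up to a shift of positions, the $\ell$-table is determined by $|R|$ and the string $T[\max(1,x-\ell+1)..y]$. We call this fragment the \emph{$\ell$-context} of $R$. It contains every fragment of length at most $\ell$ that ends in $R$. The \emph{basic table} of $R$ is its $|R|$-table.

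We need two simple operations on tables.

\begin{lemma}\label{lem:restrict}
Given access to the basic table of $R=[x,y]$, the basic table of any $R'=[x',y]\subseteq R$ can be computed in $\Oh(|R'|)$ time.
\end{lemma}

\begin{proof}
We have $\gap_{R'}(u)=\gap_R(u)$ if the latter is at least $x'$, and $\gap_{R'}(u)=0$ otherwise. So we keep the steps that end in $R'$ and have length at most $|R'|$, and replace values smaller than $x'$ by $0$. All these steps start within the last $2|R'|$ cells of the array.
\qed
\end{proof}

\begin{lemma}\label{lem:extend}
Given the basic table of $R$ and any $\ell\geq|R|$, the $\ell$-table of $R$ can be computed in $\Oh(\ell)$ time.
\end{lemma}

\begin{proof}
Let $R=[x,y]$ and $m=|R|$, and call a step \emph{long} if it is longer than $m$. A long step $\beta=T[q..j]$ has $q<x$, so it covers $[x,j]$. It also covers $(j,y]$, so its value is $0$. Therefore no long step is a proper prefix of another step, and $j=\gap_R(\beta^-)=\gap_R(T[q..q+m-1])$.

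Build the tree of the $\ell$-context of $R$ with the steps of the basic table explicit. One top-down pass gives $j_q=\gap_R(T[q..q+m-1])$ for every position $q$ of the context with $q+m-1\leq y$. Call $T[q..j_q]$ a \emph{candidate} if $m<j_q-q+1\leq\ell$.

Every long step of length at most $\ell$ is a candidate. Conversely, a candidate covers $j_q$ while its prefix of length $m$ does not, so it has a long step as a prefix. Hence the missing steps are exactly the candidates that have no other candidate as a proper prefix. Two candidates that are equal as strings have the same $j_q$, and so the same $q$. We find the missing steps by building the tree again, with the candidates explicit, and making a second top-down pass.
\qed
\end{proof}

\section{\label{sec:merge}Merging many tables}

Throughout this section $R=[x,y]$ has length $m$ and is partitioned, from left to right, into intervals $R_1,\ldots,R_t$ called \emph{parts}. Each part has a \emph{bound} $\ell_r$ with $|R_r|\leq\ell_r\leq m$. The partition is \emph{admissible} if, for every $r$, every fragment that ends in $R_r$ and has length in $(\ell_r,m]$ is new.

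We assume that the partition is admissible and that the $\ell_r$-table of every $R_r$ is given. Our goal is the basic table of $R$ in $\Oh(M)$ time, where $M=\sum_r\ell_r\geq m$.

Let $S=T[a..y]$ be the $m$-context of $R$. All given steps lie inside $S$, and there are $\Oh(M)$ of them. We build the tree of $S$ with these steps explicit, and compute $\lambda$ and $\src$ with respect to $S$. The \emph{hook} of a position $q\in[a,y]$ is
\[
H(q)=\gap_R(T[q..y]).
\]
Since $T[q..y]$ covers $[q,y]$, we have $H(q)<q$, and $H(q)=0$ for $q\leq x$. For $q\in(x,y]$ the string $T[q..y]$ is shorter than $m$. Hence, if one of its prefixes occurs ending at a position of $R$ before $q$, that occurrence lies in $S$ and the prefix has length at most $\lambda(q)$.

We compute the hooks in two stages and then turn them into a table.

\subsection{Handling short prefixes}

Say that $u$ covers a position $j\in R_r$ \emph{locally} if some prefix of $u$ of length at most $\ell_r$ covers $j$. For $q\in(x,y]$, let $L(q)$ be the largest position of $[x,q-1]$ that $T[q..y]$ does not cover locally, or $0$ if there is none. The next lemma carries out the predecessor searches.

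\begin{lemma}\label{lem:local}
All values $L(q)$ can be computed in $\Oh(M)$ time.
\end{lemma}

\begin{proof}
Traverse the tree of $S$ depth-first. At a node $u$ we keep, for each part $r$, the largest position $g_r\in R_r$ that $u$ does not cover locally, or $g_r=0$ if there is none. Initially $g_r=\max R_r$. On entering a node that is a listed step of $R_r$, we set $g_r$ to its value. If the node is a step of several parts, we process them \emph{in increasing order of $r$}.

A part is \emph{open} if $g_r>0$ and \emph{closed} otherwise. The open parts are kept in a doubly linked list, in left-to-right order. The list begins with a dummy part $0$, which has $g_0=0$ but always counts as open. When a part is closed we unlink it, and record the current time and its left neighbour at that moment. On leaving a node we undo its changes in reverse order. All this takes $\Oh(M)$ time.

We determine $L(q)$ at the node $T[q..y]$, after processing the steps at this node. Let $q\in R_s$. Since $|R_s|\leq\ell_s$, the occurrence at $q$ locally covers $[q,\max R_s]$, and so $g_s<q$. If $s$ is open then $L(q)=g_s$. Otherwise $L(q)=g_p$, where $p$ is the nearest open part to the left of $s$, and it remains to find $p$.

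Let $s'\geq s$ be the part containing position $q+\max(\lambda(q),1)-1$, and scan the parts $s,\ldots,s'$. If one of them is open, then $p$ is the left neighbour of the first open one. Otherwise, take the scanned part that was closed last, and let $r$ be its recorded left neighbour. At that moment all other scanned parts were already closed. So $r<s$, and all parts strictly between $r$ and $s$ were closed as well. We claim that $r$ is still open, which gives $p=r$.

Suppose not, and let $\beta$ be the step that closed $r$. It is an unbordered prefix of $T[q..y]$ with an occurrence ending in $R_r$, before $q$. Hence $|\beta|\leq\lambda(q)$, and the position $j=q+|\beta|-1$ belongs to a scanned part $r'$. By Lemma~\ref{lem:cover}(c), no prefix of $T[q..y]$ shorter than $\beta$ covers $j$. Thus $r'$ was closed at the node $\beta$ or below it. As $r<r'$, in both cases $r$ was closed before $r'$. But $r$ was still open when the last scanned part was closed, a contradiction.

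Finally we bound the cost of scanning. If the scan for $q$ visits a part $r'>s$, then $T[q..\min R_{r'}]$ has length at most $\lambda(q)\leq m$ and is not new. By admissibility its length is at most $\ell_{r'}$. So at most $\ell_{r'}$ positions $q$ outside $R_{r'}$ visit this part, and all scans together take $\Oh(M)$ time.
\qed
\end{proof}

\subsection{Handling the remaining prefixes}

A prefix that covers a position, but not locally, does so with a new occurrence. A single comparison accounts for all such prefixes.

\begin{lemma}\label{lem:hooks}
For every $q\in(x,y]$,
\[
H(q)=\begin{cases}
L(q) & \text{if } L(q)\geq\src(q)+\lambda(q),\\
H(\src(q)) & \text{otherwise.}
\end{cases}
\]
\end{lemma}

\begin{proof}
Write $u=T[q..y]$, $\lambda=\lambda(q)$ and $q'=\src(q)$. Clearly $H(q)\leq L(q)$.

Assume $L(q)\geq q'+\lambda$. If $L(q)=0$ there is nothing to prove, so let $j=L(q)\in R_r$. Suppose that a nonempty prefix $\beta$ of $u$ is a suffix of $T[1..j]$. Then $\ell_r<|\beta|\leq\lambda$, so by admissibility this occurrence of $\beta$ is new. Since $\beta$ also occurs at $q'$, we get $j\leq q'+|\beta|-1<q'+\lambda$, a contradiction. Hence $u$ does not cover $j$, and $H(q)=j$.

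Now assume $L(q)<q'+\lambda$, which implies $\lambda>0$. Then $u$ covers every position of $R$ from $q'$ onwards. Those in $[q',q'+\lambda)$ are covered by the occurrence at $q'$, those in $[q'+\lambda,q)$ are covered locally, and those in $[q,y]$ by the occurrence at $q$. If $q'\leq x$, both hooks are $0$.

Otherwise, consider a position of $[x,q'-1]$. An occurrence of a prefix of $u$ or of $T[q'..y]$ that ends there lies in $S$ and starts before $q'$. The two strings share their first $\lambda$ letters, and $q'$ is the first occurrence of these letters in $S$. So that prefix is shorter than $\lambda$ and is a prefix of both strings. Thus the two strings cover the same positions of $[x,q'-1]$, and $H(q)=H(q')$.
\qed
\end{proof}

Since $\src(q)<q$, all hooks follow from Lemmas~\ref{lem:local} and~\ref{lem:hooks} in one left-to-right pass.

\subsection{From hooks to steps}

\begin{lemma}\label{lem:hooks-to-table}
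Given the hooks and the tree of $S$, the basic table of $R$ can be computed in $\Oh(M)$ time.
\end{lemma}

\begin{proof}
Every step of $R$ of length at most $m$ occurs in $S$, and so lies on an edge of the tree. We visit the edges $(w,w')$ with $|w|<m$ top-down, maintaining $g=\gap_R(w)$, which is $y$ at the root. Let $q$ be the last occurrence of $w'$ in $S$.

By Lemma~\ref{lem:step}(b), a step of length at most $m$ on this edge has start $q$. So there is at most one such step. If there is one, its end is $g$, and therefore
\[
|w|<g-q+1\leq\min(|w'|,m).
\]
Conversely, if these inequalities hold, then $T[q..g]$ lies on the edge and covers $g$, while $w$ does not. So the edge contains a step of length at most $m$.

We thus test the inequalities. If they hold, we output the step $T[q..g]$, whose value is $H(q)$ by Lemma~\ref{lem:step}(c), and continue below $w'$ with $g=H(q)$. Otherwise we continue with the same $g$.
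\qed
\end{proof}

Together, the three lemmas give the goal of this section.

\begin{lemma}\label{lem:merge}
Given an admissible partition of $R$ and the $\ell_r$-table of every part $R_r$, the basic table of $R$ can be computed in $\Oh(\sum_r\ell_r)$ time.
\end{lemma}

\section{\label{sec:reduction}Reduction to first occurrences}

We now choose the intervals whose tables are stored. Let $d_0=0$ and $d_{i+1}=d_i+1+\lfloor d_i/4\rfloor$. A \emph{checkpoint} is the interval of positions occupied by a whole phrase, or by a nonempty proper prefix of a phrase whose length is one of the $d_i$. Since $d_{i+1}\geq\frac{5}{4}d_i$, the checkpoints of a phrase $B_s$ have total length at most $6|B_s|$. So all checkpoints have total length at most $6n$.

In $\Oh(n)$ time we compute the factorisation, the phrase containing each position, and for each $d\in[1,n]$ the largest $d_i<d$. We also build the suffix tree of $T$ with weighted ancestor queries, and store the first occurrence at every node. The first occurrence of any fragment is then available in $\Oh(1)$ time.

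\begin{lemma}\label{lem:build}
Let $R=[x,y]$ be any interval of positions. If the basic tables of all checkpoints that end before $y$ are available, then the basic table of $R$ can be computed in $\Oh(|R|)$ time and space.
\end{lemma}

\begin{proof}
Let $m=|R|$. If $m=1$, the table consists of the single step $T[y..y]$ with value $0$. Assume $m\geq2$.

We find the first occurrence of the $m$-context of $R$ and shift $R$ left accordingly. A context shorter than $2m-1$ is a prefix of $T$ and is not moved. The shifted interval has the same basic table up to the shift, which we undo at the end in $\Oh(m)$ time. Shifting does not increase $y$, so the required checkpoints remain available. Hence we may assume that the $m$-context of $R$ is new.

\emph{The partition.} Let $B_k$ be the phrase containing $y$, let $b$ be its first position, and let $d=y-b+1$. The context has length at most $2m-1$, so (F1) gives $d\leq 2m-2$. Take the largest $d_i<d$. The interval $Q=[b+d_i,y]$ is nonempty, and
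\[
|Q|\leq d_{i+1}-d_i=1+\lfloor d_i/4\rfloor\leq1+\lfloor(2m-3)/4\rfloor=\lfloor m/2\rfloor.
\]
In particular $Q\subset R$. We cut $R$ at all phrase boundaries and just before $Q$, so that $Q$ is the last part. A part $R_r$ inside a phrase $B_s$ receives the bound
\[
\ell_r=\min(m,|B_{s-1}|+|B_s|).
\]
Then $|R_r|\leq\ell_r\leq m$, and the partition is admissible by (F2).

At most four parts lie in the first two phrases that meet $R$ or in $B_k$, and each has bound at most $m$. For any other part, both $B_{s-1}$ and $B_s$ lie inside $R$, so the bounds of these parts add up to at most $2m$. Hence $\sum_r\ell_r\leq6m$.

\emph{The tables.} Every part except $Q$ is a suffix of a checkpoint ending before $y$. This checkpoint is either a whole phrase or the prefix of $B_k$ of length $d_i$. Lemma~\ref{lem:restrict} gives the basic table of such a part in time proportional to the length of the part. The basic table of $Q$ is computed recursively, which is possible because $Q$ also ends at $y$. We extend the table of each $R_r$ to its $\ell_r$-table by Lemma~\ref{lem:extend}, and apply Lemma~\ref{lem:merge}.

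Apart from one recursive call on an interval of length at most $m/2$, this takes $\Oh(m)$ time and space. So the total is $\Oh(m)$.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
Process the checkpoints in increasing order of their right ends. Compute the basic table of each by Lemma~\ref{lem:build} and store it. The total length of the checkpoints is $\Oh(n)$, so this takes $\Oh(n)$ time and space.

One more application of the lemma gives the basic table of $[1,n]$, which lists all steps of $[1,n]$. Build the tree of $T$ with these steps explicit. A top-down pass finds, for every suffix of $T$, the longest step that is its prefix. By Lemma~\ref{lem:answer}, this is the longest unbordered prefix of that suffix.
\qed
\end{proof}

The same table answers the factorisation queries from the introduction.

\begin{corollary}\label{cor:factorisation}
After $\Oh(n)$ time preprocessing, given the endpoints of a fragment $u$ of $T$, the longest suffix of $T$ that is a concatenation of prefixes of $u$ can be found in $\Oh(1)$ time.
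\end{corollary}

\begin{proof}
Let $g=\gap_{[1,n]}(u)$. If a suffix of $T$ is a concatenation of prefixes of $u$, then all its positions are covered by Lemma~\ref{lem:cover}(a), so it starts after $g$. Conversely, every $j>g$ is the end of an occurrence of a prefix of $u$, and that occurrence starts after $g$, because $g$ is either $0$ or not covered. Removing such occurrences from right to left factorises $T[g+1..n]$. So this suffix is the answer.

By Lemma~\ref{lem:step}, each edge of the suffix tree of $T$ contains at most one step of $[1,n]$. With each edge we store the value of $\gap_{[1,n]}$ at its top, together with the length and value of that step. One weighted ancestor query and one comparison then give $g$.
\qed
\end{proof}

\end{document}
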